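\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Conj}[Th]{Conjecture}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\Delta}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\aff}{\operatorname{aff}}

\begin{document}

\title{Reverse Bezout inequality and the Betke--McMullen conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L\subset\R^n$ be a regular polytope and $B$ the Euclidean ball. We prove that the ratio
$$V(K_1,\dots,K_m,L^{n-m})\,/\,V(K_1,\dots,K_m,B^{n-m})$$
is largest when each of the convex bodies $K_i$ is the polar of $L$. For the simplex this is a sharp reverse of the Bezout inequality for mixed volumes. For the cube it leads to two conjectures made by Betke and McMullen in 1983: the ratio of the intrinsic volume $V_m(K)$ to the sum of the $m$-th intrinsic volumes of the $s$-dimensional coordinate projections of $K$ is largest for boxes and smallest for the regular cross-polytope. We prove the first conjecture in full, with its equality cases. We prove the second in every dimension $n$ when $s\le m+1+\sqrt{2m+2}$. For hyperplane projections we also prove it for every $m$ up to the factor $1-(2n)^{-1/4}$.
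\end{abstract}

\maketitle

\section{Introduction}

Two algebraic sets $X,Y\subset\C^n$ of complementary pure dimensions have at most $\deg X\deg Y$ isolated common points \cite[Section 8.4]{F}. Soprunov and Zvavitch \cite{SZ} used the Bernstein--Kushnirenko--Khovanskii theorem \cite{Be} to turn statements of this kind into inequalities for mixed volumes, in which the degree becomes a mixed volume with a simplex $\D$. If $X$ and $Y$ are generic complete intersections in the torus, this translation gives
\begin{equation}\label{e:Bezout}
V(K_1,\dots,K_n)V_n(\D)\le V(K_1,\dots,K_m,\D^{n-m})\,V(K_{m+1},\dots,K_n,\D^m)
\end{equation}
for lattice polytopes and the standard simplex. Here an exponent denotes repetition of a body. By approximation and affine invariance, \eqref{e:Bezout} holds for all convex bodies $K_i$ and all $n$-simplices $\D$. The conjecture of \cite{SZ} that the Bezout inequality characterizes simplices was recently proved by Langharst and Wang \cite{LW}.

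This paper concerns bounds in the opposite direction. In general there are none, because the left side of \eqref{e:Bezout} can vanish while the right side does not. The situation changes when $K_{m+1},\dots,K_n$ are all equal to the unit ball $B$. We show that for a regular simplex $\D$ and all convex bodies $K_1,\dots,K_m$,
\begin{equation}\label{e:reverse}
\binom nm V(K_1,\dots,K_m,B^{n-m})V_n(\D)\ge V(K_1,\dots,K_m,\D^{n-m})\,V(B^{n-m},\D^m),
\end{equation}
with equality when every $K_i$ is $-\D$. We call this the {\it reverse Bezout inequality}.

In \cite{SZ} the Bezout inequality is related to inequalities of Loomis--Whitney type by testing it on segments. Projections also appear if the simplex is replaced by a cube, that is, if the degree is replaced by multidegrees. For $1\le m\le s<n$ put
$$\Sigma_{m,s}(K)=\sum_{|J|=s}V_m(K|\R^J),$$
where $V_m$ is the $m$-th intrinsic volume and $K|\R^J$ is the orthogonal projection of $K$ onto the coordinate subspace indexed by $J\subset\{1,\dots,n\}$. Betke and McMullen \cite{BM} asked how well such a sum determines $V_m(K)$. They proposed boxes and the regular cross-polytope $O_n=\{x\ |\ \sum|x_i|\le1\}$ as the extremal bodies.

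\begin{Conj}[Betke--McMullen]\label{Cj:BM}
For $1\le m\le s<n$ and every convex body $K\subset\R^n$,
\begin{align}
V_m(K)&\le\binom{n-m}{s-m}^{-1}\Sigma_{m,s}(K),\label{e:upper}\\
V_m(K)&\ge\frac{V_m(O_n)}{\Sigma_{m,s}(O_n)}\,\Sigma_{m,s}(K).\label{e:lower}
\end{align}
\end{Conj}

For a fixed $m$, the case $s=n-1$ in all dimensions implies the other cases by iteration. For $s=n-1$, inequality \eqref{e:upper} was known when $m\in\{1,n-2,n-1\}$ and for zonoids, see \cite{BM,CG,CGG}. Inequality \eqref{e:lower} follows from Cauchy's projection formula when $m=n-1$, and Campi, Gardner and Gronchi \cite{CGG} proved it for $m=1$. To our knowledge the remaining hyperplane cases of \eqref{e:upper}, and all cases of \eqref{e:lower} with $2\le m\le n-2$, were open.

In Section~\ref{S:reverse} we prove the analog of \eqref{e:reverse} for every regular polytope $L$ (Theorem~\ref{T:regular}). The extremal body is always the polar $L^\circ$. In Section~\ref{S:fewer} we treat mixed volumes in which only some of the balls are replaced by $L$. In Section~\ref{S:proj} we apply this to the cube and obtain \eqref{e:lower} in every dimension when $s\le m+1+\sqrt{2m+2}$ (Theorem~\ref{T:lower}). In the same section we prove \eqref{e:upper} for all $m,s,n$, with its equality cases, by a short independent argument (Theorem~\ref{T:upper}). Together with \cite{CGG}, this settles Conjecture~\ref{Cj:BM} completely for $n\le6$. In Section~\ref{S:asymp} we show that for $s=n-1$ and every $m$, inequality \eqref{e:lower} holds up to the factor $1-(2n)^{-1/4}$. The exact inequality \eqref{e:lower} remains open when $m\ge2$ and $s>m+1+\sqrt{2m+2}$, and we do not classify its equality cases. Section~\ref{S:cube} gives an application to sections of the cube.

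Our main tool is Gaussian integration by parts on a weighted fan. The weights are those of McMullen \cite{Mc} and Fulton--Sturmfels \cite{FS}. The argument is modeled on the monotonicity formula for minimal cones and on the comparison with orthoschemes introduced by Rogers \cite{R}.

\section{Reverse Bezout inequality for mixed volumes}\label{S:reverse}

Standard facts about mixed volumes can be found in \cite{Sch}. Convex bodies are non-empty, but may have empty interior. We write $h_K$ for the support function of $K$ and $\kappa_d$ for the volume of the $d$-dimensional unit ball. Intrinsic volumes are normalized by $\binom nmV(K^m,B^{n-m})=\kappa_{n-m}V_m(K)$.

Given finitely many polytopes, we fix a complete fan $\F$ of pointed polyhedral cones which refines all their normal fans. Let $\F_d$ be the set of its $d$-dimensional cones. For $\sigma\in\F_d$, all vectors in the relative interior of $\sigma$ expose the same face $P^\sigma$ of a given polytope $P$, and this face lies in a translate of $\sigma^\perp$. If $\tau$ is a facet of $\sigma$, then $n_{\sigma,\tau}$ denotes the inner unit normal of $\sigma$ along $\tau$, taken in the span of $\sigma$. Integrals over $\sigma$ are with respect to $d$-dimensional Lebesgue measure, which is the counting measure when $d=0$.

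\begin{Def}
For $p+d=n$, the {\it weight} of $\sigma\in\F_d$ with respect to $P_1,\dots,P_p$ is
$$w(P_1,\dots,P_p;\sigma)=p!\,V(P_1^\sigma,\dots,P_p^\sigma),$$
where the mixed volume is computed in $\sigma^\perp$. For $p=0$ the weight is $1$.
\end{Def}

The following properties are well known.

\begin{Lemma}\label{L:weights}
Write $w(\sigma)=w(P_1,\dots,P_p;\sigma)$ and $b_d=(2\pi)^{d/2}/(d!\,\kappa_d)$. Then
\begin{equation}\label{e:mass}
\sum_{\sigma\in\F_d}w(\sigma)\int_\sigma e^{-|x|^2/2}dx=n!\,b_d\,V(P_1,\dots,P_p,B^d).
\end{equation}
If $\tau\in\F_{d-1}$, $P$ is one more polytope, and $v_\sigma\in P^\sigma$, then
\begin{equation}\label{e:slice}
w(P_1,\dots,P_p,P;\tau)=\sum_{\sigma\in\F_d,\ \sigma\supset\tau}w(\sigma)\,v_\sigma\cdot n_{\sigma,\tau}.
\end{equation}
In particular, $\sum_{\sigma\supset\tau}w(\sigma)n_{\sigma,\tau}=0$.
\end{Lemma}

\begin{proof}
The intrinsic volume $V_p$ of a polytope is the sum of the volumes of its $p$-faces, each multiplied by the Gaussian measure of its normal cone \cite[Section 4.2]{Sch}. Apply this to $\sum t_iP_i$ and compare the coefficients of $t_1\cdots t_p$. This gives \eqref{e:mass}.

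Equation \eqref{e:slice} is the inductive formula for the mixed volume \cite[Section 5.1]{Sch}, applied in $\tau^\perp$ to $P_1^\tau,\dots,P_p^\tau,P^\tau$. Indeed, only the directions $n_{\sigma,\tau}$ contribute to that formula, and $n_{\sigma,\tau}$ exposes the faces $P_i^\sigma$ of $P_i^\tau$ and the face $P^\sigma$ of $P^\tau$. The last statement is the case when $P$ is a point.
\end{proof}

Now fix $0\le m<n$ and put $k=n-m$. Let $\K=(K_1,\dots,K_m)$ be a tuple of polytopes and $L$ a polytope containing the origin in its interior. For $0\le j\le k$ and $\lambda\ge0$ set
$$w_j(\sigma)=w(\K,L^j;\sigma),\qquad \varphi_\lambda(x)=e^{-|x|^2/2-\lambda h_L(x)},\qquad Z_j(\lambda)=\sum_{\sigma\in\F_{k-j}}w_j(\sigma)\int_\sigma\varphi_\lambda .$$
The function $Z_k$ is constant, and \eqref{e:mass} gives
\begin{equation}\label{e:Z0}
Z_j(0)=n!\,b_{k-j}\,V(\K,L^j,B^{k-j}).
\end{equation}

All points of $\aff L^\sigma$ have the same orthogonal projection onto the span of $\sigma$. We denote it by $p_\sigma$, so that $h_L(x)=p_\sigma\cdot x$ on $\sigma$. Given positive numbers $R_0,\dots,R_{k-1}$, define
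$$D_j(\lambda)=\sum_{\sigma\in\F_{k-j}}w_j(\sigma)\,(R_j^2-|p_\sigma|^2)\int_\sigma\varphi_\lambda,\qquad (T_jf)(\lambda)=\int_\lambda^\infty e^{-R_j^2(\rho^2-\lambda^2)/2}f(\rho)\,d\rho .$$

\begin{Prop}\label{P:main}
For $0\le j<k$ we have $Z_{j+1}=-Z_j'+\lambda R_j^2Z_j-\lambda D_j$. Consequently,
\begin{equation}\label{e:step}
Z_j=T_j(Z_{j+1}+\lambda D_j).
\end{equation}
\end{Prop}

\begin{proof}
Let $\sigma\in\F_{k-j}$. On $\sigma$ the vector field $\varphi_\lambda p_\sigma$ has divergence $-(h_L+\lambda|p_\sigma|^2)\varphi_\lambda$. By the divergence theorem,
$$\int_\sigma(h_L+\lambda|p_\sigma|^2)\varphi_\lambda=\sum_{\tau}(p_\sigma\cdot n_{\sigma,\tau})\int_\tau\varphi_\lambda,$$
where $\tau$ runs over the facets of $\sigma$. Multiply by $w_j(\sigma)$ and sum over $\sigma$. The left side becomes $-Z_j'+\lambda R_j^2Z_j-\lambda D_j$. Since $p_\sigma\cdot n_{\sigma,\tau}=v\cdot n_{\sigma,\tau}$ for $v\in L^\sigma$, the right side becomes $Z_{j+1}$, by \eqref{e:slice}. Thus
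$$-\big(e^{-R_j^2\lambda^2/2}Z_j\big)'=e^{-R_j^2\lambda^2/2}(Z_{j+1}+\lambda D_j).$$
As $Z_j$ is bounded, integration from $\lambda$ to $\infty$ gives \eqref{e:step}.
\end{proof}

Until Section~\ref{S:cube} we assume $m\ge1$ and let $R_j$ be the largest distance from the origin to the affine hull of a $j$-face of $L$. Then $R_0\ge R_1\ge\cdots$. If $w_j(\sigma)>0$, then $\dim L^\sigma\ge j$, and so
\begin{equation}\label{e:sign}
|p_\sigma|\le\operatorname{dist}(0,\aff L^\sigma)\le R_j .
\end{equation}
Hence $D_j\ge0$. Put $E_k=1$ and $E_j=T_jE_{j+1}$. With the convention $R_k=0$,
\begin{equation}\label{e:E}
E_j(0)=\int_{0<\rho_{j+1}<\dots<\rho_k}\exp\Big(-\frac12\sum_{i=j+1}^k(R_{i-1}^2-R_i^2)\rho_i^2\Big)d\rho .
\end{equation}

Next we show that all the error terms $D_j$ vanish for the polar of a regular polytope. Regular polytopes are always centered at the origin.

\begin{Lemma}\label{L:polar}
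Let $L$ be regular and $\K=(L^\circ,\dots,L^\circ)$. For a suitable fan $\F$ we have $D_j=0$ and $Z_j=Z_kE_j$ for all $j<k$. Moreover, $h_L(x)\ge R_{k-1}|x|$ on every cone $\sigma\in\F_{k-j}$ with $w_j(\sigma)>0$.
\end{Lemma}

\begin{proof}
By symmetry, the centroid of a proper face $F$ of $L$ is the point of $\aff F$ nearest to the origin, and as a normal vector it exposes $F$. For a flag of faces $F_0\subset\dots\subset F_{n-1}$ with centroids $c_0,\dots,c_{n-1}$, consider the cones spanned by $\{c_i\ |\ i\in I\}$, where $I\subset\{0,\dots,n-1\}$. Let $\F$ consist of all such cones.

If $\sigma$ is one of them and $I\ne\varnothing$, then $L^\sigma=F_{\min I}$. Also $(L^\circ)^\sigma$ is the face dual to $F_{\max I}$, which has dimension $n-1-\max I$. In particular, $\F$ refines both normal fans.

Suppose $|I|=k-j$ and $w_j(\sigma)>0$. Then $\dim L^\sigma\ge j$ and $\dim(L^\circ)^\sigma\ge m$, that is, $\min I\ge j$ and $\max I\le k-1$. Hence $I=\{j,\dots,k-1\}$. The point $c_j$ lies in both $L^\sigma$ and $\sigma$, so $p_\sigma=c_j$ and $|p_\sigma|=R_j$. Thus $D_j=0$, and \eqref{e:step} gives $Z_j=Z_kE_j$.

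Finally, $c_j\cdot c_i=R_i^2$ for $i\ge j$, because $c_j\in F_i$. For $x=\sum t_ic_i\in\sigma$ we get $h_L(x)=\sum t_iR_i^2\ge R_{k-1}\sum t_iR_i\ge R_{k-1}|x|$.
\end{proof}

\begin{Th}\label{T:regular}
Let $1\le m<n$, $k=n-m$, and let $L\subset\R^n$ be a polytope containing the origin in its interior. For every tuple $\K$ of $m$ convex bodies,
$$E_0(0)\,V(\K,L^k)\le b_k\,V(\K,B^k).$$
If $L$ is regular, equality holds for $\K=(L^\circ,\dots,L^\circ)$, and therefore
\begin{equation}\label{e:regular}
V(\K,L^k)\,V((L^\circ)^m,B^k)\le V(\K,B^k)\,V((L^\circ)^m,L^k).
\end{equation}
\end{Th}

\begin{proof}
By continuity we may assume that the $K_i$ are polytopes. The operators $T_j$ preserve order and $D_j\ge0$, so \eqref{e:step} gives $Z_0(0)\ge Z_kE_0(0)$. By \eqref{e:Z0} this is the first inequality. The statement about equality is Lemma~\ref{L:polar}.
\end{proof}

\begin{Cor}
The reverse Bezout inequality \eqref{e:reverse} holds for every regular $n$-simplex $\D$, with equality when $K_1=\dots=K_m=-\D$.
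\end{Cor}

\begin{proof}
The polar of $\D$ is a positive multiple of $-\D$. Substitute into \eqref{e:regular} the classical formula $V((-\D)^m,\D^{n-m})=\binom nmV_n(\D)$, see \cite[Section 10.1]{Sch}.
\end{proof}

\section{The case of fewer copies of the polytope}\label{S:fewer}

We now compare $V(\K,L^l,B^{k-l})$ with $V(\K,B^k)$ for $l<k$. Both quantities then involve the error terms $D_j$, and we have to show that these contribute relatively more to the second one. We start with a lemma about the functions
$$g_d(t)=\int_0^\infty r^{d-1}e^{-r^2/2-tr}dr,\qquad d\ge1 .$$

\begin{Lemma}\label{L:g}
The function $\lambda g_1(\lambda a)$ is increasing in $\lambda>0$ for every $a>0$. If $d\ge2$, $a,a'>0$ and $(d-1)a^2\le(d+1)a'^2$, then $\lambda g_d(\lambda a)/g_{d-1}(\lambda a')$ is increasing in $\lambda>0$.
\end{Lemma}

\begin{proof}
Put $y_d=g_{d+2}/g_d$. This is the mean of $r^2$ for the density proportional to $r^{d-1}e^{-r^2/2-tr}$, so it decreases in $t$. We have $g_d'=-g_{d+1}$, and integration by parts gives $g_{d+2}+tg_{d+1}=dg_d$. Hence, for $t>0$,
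$$tg_d'/g_d=y_d-d,\qquad 0<y_d<d,\qquad ty_d'=t^2y_d-(d-y_d)(d+1-y_d),$$
and
\begin{equation}\label{e:y}
t^2y_d=(d-y_d)(d+1-y_{d+1})<(d+1)(d-y_d).
\end{equation}
In particular, $y_d\to0$ as $t\to\infty$.

The logarithmic derivatives of the two functions in the lemma, multiplied by $\lambda$, are $y_1(\lambda a)>0$ and $y_d(\lambda a)-y_{d-1}(\lambda a')$. Let $\theta^2=(d-1)/(d+1)$ with $\theta>0$, and write $y(t)=y_d(t)$ and $z(t)=y_{d-1}(\theta t)$. Since $a'\ge\theta a$, it suffices to prove that $\delta=y-z$ is positive. Subtracting the two differential equations, we get
$$t\delta'=(\theta^2t^2+2d-1-y-z)\,\delta+\frac2{d+1}\big(t^2y-(d+1)(d-y)\big).$$
The coefficient of $\delta$ is positive, and the last term is negative by \eqref{e:y}. So if $\delta(t_0)\le0$, then $\delta$ strictly decreases on $[t_0,\infty)$. This contradicts $\delta\to0$.
\end{proof}

\begin{Th}\label{T:fewer}
Let $L\subset\R^n$ be a regular polytope, $1\le m<n$, $k=n-m$, and $1\le l\le k$. Assume that
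\begin{equation}\label{e:cond}
(d-1)R_{k-d}^2\le(d+1)R_{k-1}^2\qquad\text{for }1\le d\le k-l .
\end{equation}
Then for every tuple $\K$ of $m$ convex bodies,
$$V(\K,L^l,B^{k-l})\,V((L^\circ)^m,B^k)\le V(\K,B^k)\,V((L^\circ)^m,L^l,B^{k-l}).$$
\end{Th}

\begin{proof}
The case $l=k$ is Theorem~\ref{T:regular}, so let $l<k$. We may assume that the $K_i$ are polytopes. By \eqref{e:Z0} and Lemma~\ref{L:polar}, we must show that $Z_0(0)\ge cZ_l(0)$, where $c=E_0(0)/E_l(0)$.

Define non-negative kernels $\alpha_j$ (for $j\ge0$) and $\beta_j$ (for $j\ge l$) by
$$(T_0\cdots T_jf)(0)=\int_0^\infty\alpha_jf,\qquad (T_l\cdots T_jf)(0)=\int_0^\infty\beta_jf .$$
Iterate \eqref{e:step} for both $Z_0$ and $Z_l$. The terms containing $Z_k$ cancel by the choice of $c$, and we obtain
\begin{equation}\label{e:deficit}
Z_0(0)-cZ_l(0)=\sum_{j=0}^{l-1}\int_0^\infty\alpha_j\lambda D_j\,d\lambda+\sum_{j=l}^{k-1}\int_0^\infty(\alpha_j-c\beta_j)\lambda D_j\,d\lambda .
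\end{equation}
The first sum is non-negative. Fix $j$ with $l\le j<k$. By the definition of $E_j$ and $c$,
\begin{equation}\label{e:zero}
\int_0^\infty(\alpha_j-c\beta_j)E_{j+1}\,d\lambda=E_0(0)-cE_l(0)=0 .
\end{equation}

First, we claim that $\alpha_j-c\beta_j$ changes sign at most once, from negative to positive. Let $A_i=e^{R_i^2\lambda^2/2}\alpha_i$ and $B_i=e^{R_i^2\lambda^2/2}\beta_i$. Then $A_0=1$ and $B_l=1$. Both sequences satisfy the recursion
$$A_i(\lambda)=\int_0^\lambda e^{-(R_{i-1}^2-R_i^2)t^2/2}A_{i-1}(t)\,dt .$$
In particular, $A_l$ is increasing, so $A_l-cB_l$ has the required sign pattern. Integration from $0$ against a positive function preserves this pattern, and the claim follows.

Second, we claim that $\lambda D_j/E_{j+1}$ is non-decreasing. Let $d=k-j$. Passing to polar coordinates in each cone and using \eqref{e:sign}, we see that $D_j(\lambda)$ is an integral of the functions $g_d(\lambda a)$, $0<a\le R_j$, against a non-negative measure. If $d=1$, then $E_{j+1}=1$ and the first part of Lemma~\ref{L:g} applies. If $d\ge2$, Lemma~\ref{L:polar} shows in the same way that $E_{j+1}(\lambda)$ is an integral of the functions $g_{d-1}(\lambda a')$, $a'\ge R_{k-1}$, against a non-negative measure. By \eqref{e:cond} and Lemma~\ref{L:g}, each ratio $g_{d-1}(\lambda a')/(\lambda g_d(\lambda a))$ decreases. Integrating in $a'$, taking reciprocals, and then integrating in $a$ proves the claim.

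By \eqref{e:zero} and the first claim, there is $\lambda_0>0$ such that $\alpha_j-c\beta_j\le0$ on $(0,\lambda_0)$ and $\alpha_j-c\beta_j\ge0$ on $(\lambda_0,\infty)$. Let $\gamma$ be the value of $\lambda D_j/E_{j+1}$ at $\lambda_0$. By the second claim, $(\alpha_j-c\beta_j)(\lambda D_j-\gamma E_{j+1})\ge0$ everywhere. Integrating and using \eqref{e:zero}, we find that each term of the second sum in \eqref{e:deficit} is non-negative.
\end{proof}

\section{Applications to projections}\label{S:proj}

Let $Q=[-1,1]^n$. Then $Q^\circ=O_n$ and $R_j^2=n-j$. The cube is a sum of $n$ coordinate segments. Multilinearity and the projection formula for mixed volumes \cite[Theorem 5.3.1]{Sch} therefore give
\begin{equation}\label{e:cube}
V(K^m,Q^{n-s},B^{s-m})=c_{n,m,s}\,\Sigma_{m,s}(K),
\end{equation}
where $c_{n,m,s}>0$ does not depend on $K$.

\begin{Th}\label{T:lower}
Let $1\le m\le s<n$ and $s\le m+1+\sqrt{2m+2}$. Then \eqref{e:lower} holds for every convex body $K\subset\R^n$.
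\end{Th}

\begin{proof}
Apply Theorem~\ref{T:fewer} with $L=Q$ and $l=n-s$, and use \eqref{e:cube}. Condition \eqref{e:cond} reads $(d-1)(m+d)\le(d+1)(m+1)$ for $1\le d\le s-m$. This is the same as $(d-1)^2\le2(m+1)$, which holds by assumption.
\end{proof}

The theorem covers $s\le m+3$ for all $m$ and $n$. If $n\le6$, it covers every case with $m\ge2$, while $m=1$ is treated in \cite{CGG}.

We turn to the upper bound. We need the following theorem of Rogers and Shephard \cite{RS}, see also \cite[Section 10.4]{Sch}. If $K\subset\R^n$ is a convex body, $G:\R^n\to\R^m$ and $\ell:\R^n\to\R$ are linear, and $v\in\R^m$, then the volume of $\{Gx+t\ell(x)v\ |\ x\in K\}$ is a convex function of $t\in\R$.

For an $m\times n$ matrix $G$ put $F(G)=V_m(GK)$. Let $G^{(i)}$ be the matrix $G$ with its $i$-th column replaced by zero. For $|I|=m$, let $G_I$ be the square submatrix with columns in $I$.

\begin{Lemma}\label{L:pointwise}
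For every $G$ we have $(n-m)F(G)\le\sum_{i=1}^nF(G^{(i)})$.
\end{Lemma}

\begin{proof}
The function $f(t)=F(G\operatorname{diag}(t_1,\dots,t_n))$ is locally Lipschitz and homogeneous of degree $m$. By the Rogers--Shephard theorem it is convex in each variable separately. At a point $t$ where $f$ is differentiable, convexity gives
$$f(t)-t_i\,\partial_if(t)\le f(t-t_ie_i).$$
Summing over $i$ and using Euler's identity, we get $(n-m)f(t)\le\sum_if(t-t_ie_i)$. Such points are dense by Rademacher's theorem, so the inequality also holds at $t=(1,\dots,1)$.
\end{proof}

\begin{Th}\label{T:upper}
Inequality \eqref{e:upper} holds for all $1\le m\le s<n$ and all convex bodies $K\subset\R^n$. Equality holds if and only if $\dim K<m$, or $K$ lies in a translate of an $m$-dimensional coordinate subspace, or $K$ is a box with edges parallel to the coordinate axes.
\end{Th}

\begin{proof}
By Kubota's formula, $V_m(K)$ is a constant multiple of the average of $F(G)$ over all $G$ with orthonormal rows. Since $G^{(i)}K=G(K|e_i^\perp)$, Lemma~\ref{L:pointwise} gives
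\begin{equation}\label{e:hyper}
(n-m)V_m(K)\le\sum_{i=1}^nV_m(K|e_i^\perp).
\end{equation}
Applying \eqref{e:hyper} repeatedly inside the coordinate subspaces, we obtain \eqref{e:upper}. Equality in the three listed cases is a direct computation. For a box, $V_m$ is the $m$-th elementary symmetric function of the edge lengths.

Conversely, suppose equality holds in \eqref{e:upper}. Then it holds in \eqref{e:hyper}. By continuity, Lemma~\ref{L:pointwise} is an equality for all $G$ with orthonormal rows. It is then an equality for all $G$, since $F(AG)=|\det A|F(G)$ for $m\times m$ matrices $A$. If $J$ is the set of non-zero columns of $G$, this equality reads $(|J|-m)F(G)=\sum_{i\in J}F(G^{(i)})$. Induction on $|J|$ yields
\begin{equation}\label{e:formula}
F(G)=\sum_{|I|=m}|\det G_I|\,V_m(K|\R^I)\qquad\text{for all }G.
\end{equation}

Let $|J|=m+1$ and $K_J=K|\R^J$. For a unit vector $u\in\R^J$, formula \eqref{e:formula} says that
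$$V_m(K_J|u^\perp)=\sum_{i\in J}|u_i|\,V_m(K_J|e_i^\perp).$$
By Cauchy's projection formula, $|u\cdot v|=\sum_i|u_iv_i|$ for all $u$ and all $v$ in the support of the surface area measure of $K_J$. So this measure is concentrated on the vectors $\pm e_i$. Hence $K_J$ is a box if $\dim K_J=m+1$, and some coordinate in $J$ is constant on $K$ if $\dim K_J=m$.

Let $N$ be the set of coordinates that are not constant on $K$, and assume $\dim K\ge m$. If $|N|=m$, we are in the second listed case. Otherwise, choose $J\subset N$ with $|J|=m+1$ and $\dim K_J\ge m$. By the above, $K_J$ is an $(m+1)$-dimensional box. If we replace one element of $J$ by another element of $N$, the new projection has dimension at least $m$, so it is again an $(m+1)$-dimensional box. Therefore this is true for every $(m+1)$-element subset of $N$.

It follows that $K$ has the same $m$-dimensional coordinate projections as the smallest box $P$ containing it. The box $P$ also satisfies \eqref{e:formula}, so $V_m(K|E)=V_m(P|E)$ for every $m$-dimensional subspace $E$. For generic $E$ this volume is positive, and $K\subset P$ forces $K|E=P|E$. Thus $h_K=h_P$ on a dense set, and $K=P$.
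\end{proof}

Taking $s=m$ in the two theorems, we get the optimal comparison between an intrinsic volume and the volumes of the coordinate projections of the same dimension.

\begin{Cor}
For $1\le m<n$ and every convex body $K\subset\R^n$,
$$\frac{m!\,V_m(O_n)}{2^m\binom nm}\sum_{|I|=m}V_m(K|\R^I)\le V_m(K)\le\sum_{|I|=m}V_m(K|\R^I),$$
and both constants are best possible.
\end{Cor}

\section{Asymptotic version}\label{S:asymp}

For hyperplane projections, the constant in \eqref{e:lower} is asymptotically correct for all values of $m$ simultaneously. The proof uses a vector field built from a solution of Stein's equation for the Gaussian distribution.

\begin{Th}\label{T:asymp}
For $1\le m<n$ and every convex body $K\subset\R^n$,
$$V_m(K)\ge\big(1-(2n)^{-1/4}\big)\frac{V_m(O_n)}{\Sigma_{m,n-1}(O_n)}\sum_{i=1}^nV_m(K|e_i^\perp).$$
\end{Th}

\begin{proof}
Let $k=n-m$. If $(k-2)^2\le2(m+1)$, Theorem~\ref{T:lower} applies. Otherwise $k^2>2n$. Take $L=Q$ and $\K=(K,\dots,K)$, where we may assume that $K$ is a polytope. By \eqref{e:Z0}, \eqref{e:cube} and Lemma~\ref{L:polar}, it suffices to prove that
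\begin{equation}\label{e:goal}
(1-k^{-1/2})\,Z_1(0)\le\frac{E_1(0)}{E_0(0)}\,Z_0(0).
\end{equation}
Put $\Phi(t)=\int_0^te^{-r^2/2}dr$ and $p(t)=te^{t^2/2}$. Let $M>0$ be the solution of $p(M)\Phi(M)=k/m$. Since $p(t)\Phi(t)\ge t^2$, we have $mM^2\le k$.

We first show that
\begin{equation}\label{e:stein}
Z_1(0)\le\frac{k}{\Phi(M)}\,Z_0(0).
\end{equation}
The function $\Psi(t)=\Phi(t)+t/p'(t)$ has derivative $2e^{-t^2/2}/(1+t^2)^2>0$. Set $a=1/\Psi(M)$. Define $q=p\,(1-a\Phi)$ on $[0,M]$, and $q=q(M)$ on $[M,\infty)$. On $[0,M]$ we have $q'=p'(1-a\Psi)$. So $q$ is of class $C^1$ and $0\le q\le q(M)$.

Let $\xi$ be the odd function with $\xi(t)=1-q(t)/t$ for $t>0$. It is of class $C^1$, and $\xi$ and $\xi'$ are bounded. On $[0,M]$ we have $\xi'+q=a$. On $[M,\infty)$ the derivative $\xi'=q(M)/t^2$ decreases, so $\xi'+q\le a$ there. Hence, for $t\in\R$ and $0\le\eta\le1$,
\begin{equation}\label{e:onedim}
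|t|-t\xi(t)+\eta\,\xi'(t)\le(1-\eta)q(M)+\eta a .
\end{equation}

Consider the vector field $W(x)=(\xi(x_1),\dots,\xi(x_n))$. For $\sigma\in\F_k$, let $\eta_i(\sigma)$ be the squared length of the projection of $e_i$ onto the span of $\sigma$. Then $0\le\eta_i(\sigma)\le1$ and $\sum_i\eta_i(\sigma)=k$. Apply the divergence theorem on each $\sigma$ to the tangential part of $\varphi_0W$, and sum with the weights $w_0(\sigma)$. The boundary terms cancel by the last statement of Lemma~\ref{L:weights}, so
$$\sum_\sigma w_0(\sigma)\int_\sigma\sum_{i=1}^n\big(\eta_i(\sigma)\xi'(x_i)-x_i\xi(x_i)\big)\varphi_0=0 .$$
Also $Z_1(0)=-Z_0'(0)=\sum_\sigma w_0(\sigma)\int_\sigma\sum_i|x_i|\varphi_0$, by Proposition~\ref{P:main}. Adding these two identities and using \eqref{e:onedim}, we get $Z_1(0)\le(mq(M)+ka)Z_0(0)$. By the choice of $M$, we have $mq(M)+ka=mp(M)=k/\Phi(M)$. This proves \eqref{e:stein}.

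It remains to estimate the constant for the cross-polytope. By \eqref{e:E},
$$E_j(0)=\int_0^\infty e^{-(m+1)\rho^2/2}\,\frac{\Phi(\rho)^{k-j-1}}{(k-j-1)!}\,d\rho,\qquad j=0,1 .$$
These are essentially the external angles of the cross-polytope computed in \cite{BH}. Let $\rho$ be a positive random variable with density proportional to $e^{-U}$, where $U(t)=(m+1)t^2/2-(k-1)\log\Phi(t)$. Then
$$\frac{E_1(0)}{E_0(0)}=(k-1)\,\E\frac1{\Phi(\rho)}\ge\frac{k-1}{\E\,\Phi(\rho)} .$$
We have $\Phi'(M)/\Phi(M)=mM/k$, so $U'(M)>0$. Since $\Phi$ is concave, $U''\ge m$. Integration by parts gives
$$m\,\E(\rho-M)_+^2\le\E\big[(\rho-M)_+U'(\rho)\big]=\mathbb P(\rho>M)\le1 .$$
Using the concavity of $\Phi$ and $mM^2\le k$, we conclude that
$$\E\,\Phi(\rho)\le\Phi(M)+\Phi'(M)m^{-1/2}\le\Phi(M)(1+k^{-1/2}).$$
Thus $E_1(0)/E_0(0)\ge(1-k^{-1/2})\,k/\Phi(M)$, and \eqref{e:goal} follows from \eqref{e:stein}.
\end{proof}

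\section{Surface area of sections of the cube}\label{S:cube}

Vaaler \cite{V} proved that every $n$-dimensional central section of the cube $[-1,1]^N$ has volume at least $2^n$. Karasev \cite{Ka} observed that this follows from the method of \cite{R}, and obtained the analogous bound for the surface area when $n\le3$. Proposition~\ref{P:main} with $m=0$ gives that bound in every dimension.

\begin{Cor}
Let $n\ge2$. The surface area $S(L)$ of every $n$-dimensional central section $L$ of $[-1,1]^N$ is at least $n2^n$, the surface area of $[-1,1]^n$.
\end{Cor}

\begin{proof}
Take $m=0$ and $R_j^2=n-j$, and let $\F$ be the normal fan of $L$ in its linear span. A cone $\sigma\in\F_{n-j}$ is the normal cone of a $j$-face $F$, and $|p_\sigma|=\operatorname{dist}(0,\aff F)$. At least $n-j$ coordinates are equal to $\pm1$ on $\aff F$, so $|p_\sigma|\ge R_j$. Hence $D_j\le0$, and \eqref{e:step} gives $Z_j\le T_jZ_{j+1}$.

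All facets of $L$ are at distance at least $1$ from the origin, so $Z_{n-1}(\lambda)\le(n-1)!\,S(L)\,g_1(\lambda)$. Therefore
$$(2\pi)^{n/2}=Z_0(0)\le(n-1)!\,S(L)\,(T_0\cdots T_{n-2}\,g_1)(0).$$
Every step is an equality for $L=[-1,1]^n$, and the statement follows.
\end{proof}

\end{document}
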